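\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\newenvironment{claimproof}{\noindent\textit{Proof of Claim.}}
  {\hfill\qedsymbol{\tiny\ Claim}\medskip}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ps}{\mathrm{PS}}
\newcommand{\cps}{\mathrm{CPS}}
\newcommand{\mi}{\mathrm{M}_\infty}
\newcommand{\hull}[1]{\langle #1\rangle}

\begin{document}

\title{Chordal graphs and the coloured pseudospace}
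\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Martin-Pizarro and Ziegler coloured the free pseudospace with $k$
  colours and obtained a non-equational $\omega$-stable theory whose
  shortest proper cycle of real types has length $k$. We give a short
  self-contained proof of their theorem. It rests on the observation
  that joining two vertices whenever they share a line turns the
  pseudospace into a chordal graph whose minimal separators have at
  most two elements. The proof uses neither forking nor any previous
  result on the model theory of the pseudospace.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a complete first-order theory. Following Srour (see
\cite{PS84}), call $\varphi(x;y)$ an \emph{equation} if no model of
$T$ contains an infinite strictly decreasing chain of finite
intersections of instances of $\varphi$. Call $T$ \emph{equational}
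if, for all finite tuples $x$ and $y$, the equations $\varphi(x;y)$
generate the Boolean algebra of all formulae in $x$ and $y$. Such
theories are stable.

The converse fails, but counterexamples are scarce. The first one, due
to Hrushovski and Srour \cite{HS89}, is a two-colouring of the free
pseudospace \cite{BP00}. Non-abelian free groups are another
\cite{Se12,MS17}. In both, two distinct types specialise to each other
along indiscernible sequences: in the terminology of Section
\ref{S:cycles}, they form a proper cycle of length $2$. For each
$k\geq 2$, Martin-Pizarro and Ziegler \cite{MPZ21} found a colouring
of the free pseudospace whose theory $\cps_k$ is complete and
$\omega$-stable and has a proper cycle of length $k$, so that it is
not equational, but has no shorter proper cycle in any finite number
of real variables. Their proof, the only one we know of, builds on the
structure theory of the pseudospace \cite{BMPZ14,BMPZ17,Te14}: reduced
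flag paths, the description of forking, weak elimination of
imaginaries and equationality. It goes on to determine forking in
$\cps_k$, and translates cycles into independence statements by means
of kernels of indiscernible sequences.

In this note we reprove their theorem, for the same theories, using
only compactness, Ramsey's theorem and a back-and-forth argument
(Theorem \ref{T:qe}, Corollary \ref{C:stable}, and Theorems
\ref{T:exists} and \ref{T:bound}). We view the pseudospace as a
chordal graph. The minimal separators of pairs from a finite tuple
form, together with the tuple, a finite hull which determines its
type. Each arrow in a cycle of types gives a map on this hull, along
which separators can be pulled back. Counting separators shows that
these maps are graph isomorphisms, and it only remains to follow the
colour of one edge.

The theories, the configuration in Theorem \ref{T:exists}, the use of
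quantities that are monotone along a cycle and the final count of
colours all come from \cite{MPZ21}. The graph theory is modelled on
Dirac's work on separators in chordal graphs \cite{Di61} and on Farber
and Jamison's work on convexity with respect to induced paths
\cite{FJ86}. We prove everything we need from these sources.

\section{Equations and cycles of types}\label{S:cycles}

Let $\U$ be a sufficiently saturated and homogeneous model of $T$. In
this section, as in Section \ref{S:length}, types are complete types
over $\emptyset$ in finitely many real variables.

\begin{definition}\label{D:arrow}
  Write $p(x;y)\to q(x;y)$ if there is a sequence $(d_i,e_i)_{i\in\N}$
  such that $(d_i,e_j)$ realises $p$ for $i<j$ and realises $q$ for
  $i=j$. A \emph{cycle} of length $n$ is a sequence
  \[p_0\to p_1\to\dotsb\to p_{n-1}\to p_0.\]
  It is \emph{proper} if $n\geq 2$ and the $p_i$ are pairwise distinct.
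\end{definition}

By Ramsey's theorem and compactness, the sequence $(d_i,e_i)$ may be
taken indiscernible and indexed by any infinite linear order.

In \cite{MPZ21} the arrow is defined by asking for a tuple $e$ and an
indiscernible sequence $(d_i)_{i\in\N}$ with $q(d_0,e)$ and $p(d_i,e)$
for $i>0$. This is the same relation. Shifting such a sequence yields
tuples $e_j$ with $q(d_j,e_j)$ and $p(d_i,e_j)$ for $i>j$, and
compactness reverses the order. Conversely, index the sequence of
Definition \ref{D:arrow} by $\Z$ and take $e_0$ and
$(d_{-i})_{i\in\N}$.

\begin{remark}\label{R:noneq}
  A theory with a proper cycle is not equational.
\end{remark}

\begin{proof}
  Let $(d_i,e_i)_{i\in\Z}$ witness $p\to q$. If $\varphi$ belongs to
  $p$ but not to $q$, the tuples $d_{-m}$ show that the sets
  $\bigcap_{-m\leq j\leq 0}\varphi(\U,e_j)$ decrease strictly, so
  $\varphi$ is not an equation. Hence all types in a cycle contain the
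  same equations. If $T$ is equational, they coincide.
\end{proof}

\section{A chordal pseudospace}\label{S:chordal}

A geometry has vertices of three \emph{levels}, called \emph{points},
\emph{lines} and \emph{planes}, and an incidence relation between
lines on the one hand and points or planes on the other. The
\emph{star} $\St(b)$ of a line $b$ consists of $b$ and all vertices
incident with it.

\begin{definition}
  Two distinct vertices are \emph{adjacent} if some star contains
  both. A clique is \emph{thin} if it contains no line, at most one
  point and at most one plane. Otherwise it is \emph{thick}.
\end{definition}

Edges, cliques, paths and components always refer to adjacency. A line
is adjacent exactly to the vertices incident with it, and a thin edge
consists of a plane and a point lying in that plane. Every thick
clique contains a thick clique of size at most two.

The free pseudospace $\mi$ \cite[Definition 4.6]{BMPZ14} is built by
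freely adding parts of flags, countably many times. Each such
operation consists of moves of two kinds: create a line incident
exactly with the vertices of a given thin clique, or create a point or
a plane incident exactly with one given line. Every thin clique
receives infinitely many lines, and every line infinitely many points
and planes. Listing the lines in order of creation, we obtain the
following restatement of the construction, which is all that we use
about $\mi$.

\begin{fact}\label{F:build}
  The geometry $\mi$ is the union of its stars
  $\St(b_0),\St(b_1),\dotsc$, each with infinitely many points and
  planes. Set $M_n=\bigcup_{m<n}\St(b_m)$. Then $K_n=\St(b_n)\cap M_n$
  is a thin clique, which is empty or contained in an earlier star.
  Every thin clique equals $K_n$ for infinitely many $n$.
\end{fact}

Let $\ps$ be the theory of $\mi$. For the rest of this section we work
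in an $\omega$-saturated model of $\ps$. A path or cycle is
\emph{induced} if it has no chords. Among the vertices of any path
there is an induced path with the same ends. A set is \emph{convex} if
it contains every induced path whose ends it contains. For example,
cliques are convex.

\begin{lemma}\label{L:basic}\leavevmode
  \begin{enumerate}
  \item The graph is chordal: every induced cycle is a triangle.
  \item Every finite clique lies in a star, and every thick clique
    lies in exactly one star.
  \item Given a thin clique $K$ and a finite set $X$, there is a line
    $b$ with $K\subset\St(b)$ such that every path from $b$ to $X$
    meets $K$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For finite cliques and for paths of bounded length, these statements
  are first-order. Statement (2) for infinite cliques follows from the
  finite case, and (3) follows from its bounded versions by
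  saturation. We may therefore argue in $\mi$.

  Say that $v$ is \emph{born at} $n$ if $v\in M_{n+1}\setminus M_n$.
  Then every neighbour $w$ of $v$ in $M_{n+1}$ lies in $\St(b_n)$.
  Indeed, let $m\geq n$ be least with $v,w\in\St(b_m)$. If $m>n$, both
  would lie in $K_m$ and hence in an earlier star.

  Thus, in a finite set, a youngest vertex lies in one star with all
  its neighbours. This proves (1) and shows that finite cliques lie in
  stars. Since $\St(b_m)\cap\St(b_n)\subset K_n$ is thin for $m<n$, we
  get (2). Moreover, a youngest vertex of an induced path must be one
  of its ends, so each $M_n$ is convex.

  For (3), choose $n$ with $X\subset M_n$ and $K_n=K$. An induced path
  from $b_n$ to $X$ stays in $M_{n+1}$. Its first vertex in $M_n$ is
  adjacent to a vertex born at $n$, so it lies in
  $\St(b_n)\cap M_n=K$.
\end{proof}

\begin{lemma}\label{L:common}
  Let $D$ be a non-empty connected set and $K$ a finite clique
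  disjoint from $D$. If each vertex of $K$ has a neighbour in $D$,
  then some vertex of $D$ is adjacent to all of $K$.
\end{lemma}

\begin{proof}
  Choose $v_0\in D$ with as many neighbours in $K$ as possible, and
  suppose that $x\in K$ is not one of them. Take an induced path
  $v_0,\dotsc,v_m,x$ with all $v_i$ in $D$. Given a neighbour $y\in K$
  of $v_0$, let $i$ be maximal such that $y$ is adjacent to $v_i$. The
  cycle $y,v_i,\dotsc,v_m,x$ is induced, so $i=m$. Hence $v_m$ has
  more neighbours in $K$ than $v_0$, a contradiction.
\end{proof}

A set \emph{separates} $x$ from $y$ if it contains neither of them and
meets every path between them. By a \emph{separator} of $x$ and $y$ we
always mean such a set which is minimal under inclusion; it may be
empty. The following hold in every graph.
\begin{enumerate}[(S1)]
\item Every separating set contains a separator, by Zorn's lemma.
\item If $v$ lies in a separator $S$ of $x$ and $y$, some induced path
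  from $x$ to $y$ meets $S$ only in $v$. Conversely, an inner vertex
  $v$ of an induced path $P$ from $x$ to $y$ lies in a separator of
  $x$ and $y$: apply (S1) to the complement of $P\setminus\{v\}$.
\item A separating set $S$ is a separator if and only if, in the
  complement of $S$, both the component of $x$ and that of $y$ contain
  a neighbour of each vertex of $S$. In particular, $x$ and $y$ may be
  replaced by any other vertices of these two components.
\end{enumerate}

\begin{lemma}\label{L:thin}
  Every separator is a thin clique.
\end{lemma}

\begin{proof}
  Let $D$ and $D'$ be the two components in (S3). Two non-adjacent
  vertices of $S$ would be joined by an induced path through $D$ and
  by another through $D'$, contradicting chordality. So $S$ is a
  clique. Suppose that it contains a finite thick clique $K$. By Lemma
  \ref{L:common}, there are $v\in D$ and $v'\in D'$ adjacent to all of
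  $K$. Both lie in the unique star containing $K$, so they are
  adjacent, which is absurd.
\end{proof}

\begin{notation}
  The \emph{hull} $\hull X$ is the union of all induced paths with
  ends in $X$. By (S2), it consists of $X$ and the vertices of all
  separators of pairs from $X$.
\end{notation}

\begin{prop}\label{P:hull}\leavevmode
  \begin{enumerate}
  \item The hull $\hull X$ is convex, and it is finite if $X$ is.
  \item An induced path is determined by its ends and the sequence of
    the levels of its vertices. In particular, every vertex of
    $\hull X$ is definable over $X$.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) Let $S$ be a separator of two vertices $u$ and $v$ of $\hull X$.
  The vertex $u$ lies on an induced path with ends in $X$, and the
  clique $S$ cannot meet this path on both sides of $u$. So the
  component of $u$ in the complement of $S$ meets $X$, and likewise
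  for $v$. By (S3) we have $S\subset\hull X$. Hence $\hull X$ is
  convex, by (S2).

  For finiteness, we show that two vertices have only finitely many
  separators. We may assume that they are joined by a path $P$. For
  each $u\in P$, fix a path $P_u$ joining them and avoiding $u$, if
  there is one. A separator contains some $u\in P$ and at most one
  other vertex. If there is another vertex, then $P_u$ exists by
  minimality, and that vertex lies on $P_u$.

  (2) Let $x$ and $y$ be distinct and non-adjacent. By (S1), they have
  a separator $S$ consisting of neighbours of $x$. An induced path
  from $x$ to $y$ can meet $S$ only in its second vertex. As $S$ is
  thin, this vertex is determined by its level. Now use induction on
  the length of the path.
\end{proof}

Given a convex set $X$ and $v\notin X$, the \emph{gate} of $v$ over
$X$ is the set of those $x\in X$ which are joined to $v$ by a path
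meeting $X$ only in $x$.

\begin{lemma}\label{L:gate}
  The gate is a clique. If $v$ is adjacent to every vertex of its
  gate, then $X\cup\{v\}$ is convex. In any case,
  $\hull{X\cup\{v\}}\setminus X$ is finite.
\end{lemma}

\begin{proof}
  Two vertices of the gate are joined by an induced path without inner
  vertices in $X$. By convexity, this path is an edge.

  An induced path from $v$ to a vertex of $X$ enters $X$ through the
  gate, and stays in $X$ from then on. This gives the second
  statement. It also shows that every $z\neq v$ in
  $\hull{X\cup\{v\}}\setminus X$ lies in a separator $S$ of $v$ and
  some vertex $x$ of the gate. So we are done if the gate is finite.
  Otherwise, fix three of its vertices. One of them is outside $S$,
  and may replace $x$ by (S3). Thus $z$ lies in the finite hull of $v$
  and these three vertices.
\end{proof}

\section{Colouring the stars}\label{S:colours}

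Fix $k\geq2$. \emph{Colours} are elements of $\Z/k\Z$. The theory
$\cps_k$ of \cite{MPZ21} extends $\ps$ by predicates which assign one
colour to each line and to each thin edge, subject to two axiom
schemes.
\begin{enumerate}[(C1)]
\item If the line $b$ has colour $r$, every thin edge in $\St(b)$ has
  colour $r$ or $r+1$. Those of colour $r+1$ are called
  \emph{exceptional} for $b$. Each plane of $\St(b)$ belongs to
  exactly one exceptional edge, and each point of $\St(b)$ to
  infinitely many.
\item Every thin edge of colour $r$ lies in the stars of infinitely
  many lines of colour $r$, and of infinitely many lines of colour
  $r-1$.
\end{enumerate}
So the points and planes of a star fall into infinitely many
\emph{classes}, each made up of one point and infinitely many planes,
and a thin edge is exceptional exactly when it lies within a class.

To obtain a model, colour the stars $\St(b_n)$ of $\mi$ one after
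another. The only constraint at stage $n$ arises when $K_n$ is an
edge, which then already has some colour $r$. We may give $b_n$ the
colour $r$ and put the two vertices of $K_n$ in different classes, or
give it the colour $r-1$ and put them in the same class. For each thin
edge, make both choices infinitely often.

A thick edge lies in a unique star, and we give it the colour of the
corresponding line. Two adjacent planes are \emph{twins} if they are
in the same class of their common star.

\begin{definition}
  An \emph{isomorphism} between subsets of models of $\cps_k$ is a
  bijection which preserves, in both directions, levels, adjacency,
  twins, and the colours of lines and of edges.
\end{definition}

\begin{theorem}\label{T:qe}
  The theory $\cps_k$ is complete. Isomorphisms between convex subsets
  of $\omega$-saturated models are elementary.
\end{theorem}

\begin{proof}
  Isomorphisms preserve atomic formulae, the empty set is convex, and
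  an isomorphism between convex sets restricts to the hulls of finite
  subsets. It therefore suffices to show that the isomorphisms between
  finite convex sets form a back-and-forth system.

  Let $f\colon X\to X'$ be one of them, and let $v\notin X$ have gate
  $K$. Set $Y=\hull{X\cup\{v\}}$. As $Y$ is convex, each vertex of $K$
  has a neighbour in the component of $v$ in $Y\setminus X$. By Lemma
  \ref{L:common}, this component contains a vertex $w$ adjacent to all
  of $K$. The gate of $w$ is again $K$, so $X\cup\{w\}$ is convex. By
  induction on $|Y\setminus X|$, we need only extend $f$ to $w$,
  keeping the image convex. Choose a line $b$ with
  $K\cup\{w\}\subset\St(b)$, let $r$ be its colour, and set $K'=f(K)$.

  \begin{claim}
    There is a line $b'$ of colour $r$ with $K'\subset\St(b')$ such
    that every vertex of $\St(b')\setminus K'$ lies outside $X'$ and
    has gate $K'$ over $X'$.
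  \end{claim}

  \begin{claimproof}
    Suppose first that $K$ is thick. Then $K'$ lies in a unique star
    $\St(b')$, and $b'$ has colour $r$ because $f$ preserves colours.
    A clique of $X$ containing $K$ lies in $\St(b)$, so it consists of
    neighbours of $w$ and equals $K$. Thus $K'$ is a maximal clique of
    $X'$. Hence a vertex of $\St(b')\setminus K'$ is not in $X'$, and
    its gate, being a clique containing $K'$, equals $K'$.

    If $K$ is thin, it is enough to find a line $b'$ of colour $r$
    with $K'\subset\St(b')$ whose component in the complement of $K'$
    misses $X'$.

    If $|K|=2$, the edge $K'$ has colour $r$ or $r+1$, so by (C2) it
    lies in the stars of infinitely many lines of colour $r$. A
    separator of two of these lines contains their common neighbours,
    so it equals $K'$ by Lemma \ref{L:thin}. The lines thus lie in
    distinct components, and all but finitely many will do.

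    If $|K|\leq1$, Lemma \ref{L:basic}(3) gives a line as required,
    except that its colour $s$ may be wrong. By (C1), it has an
    exceptional edge $E\supset K'$. By (C2), $E$ lies in the star of a
    line of colour $s+1$. The two lines have a common neighbour in
    $E\setminus K'$, so they are in the same component. Repeat until
    the colour is $r$.
  \end{claimproof}

  Since $b$ and $b'$ have the same colour, two vertices of $K$ share a
  class of $\St(b)$ if and only if their images share a class of
  $\St(b')$. If $w=b$, set $w'=b'$. Otherwise choose
  $w'\in\St(b')\setminus K'$ of the same level as $w$, in the class
  corresponding to that of $w$ if the latter meets $K$, and in a class
  missing $K'$ if not. The neighbours of $w$ in $X$ and of $w'$ in
  $X'$ are $K$ and $K'$ respectively. Inside a star, colours and twins
  are determined by the levels, the classes and the colour of the
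  line. So $w\mapsto w'$ extends $f$ to an isomorphism, whose image is
  convex by Lemma \ref{L:gate}.
\end{proof}

\begin{cor}\label{C:stable}
  The theory $\cps_k$ is $\omega$-stable.
\end{cor}

\begin{proof}
  It suffices to count $1$-types over a countable convex set $X$. The
  type of $v\notin X$ is determined by the isomorphism type over $X$
  of $\hull{X\cup\{v\}}$, with $v$ distinguished. This set has only
  finitely many vertices outside $X$. So we need only check that there
  are countably many ways in which a single vertex $z\notin X$ can be
  related to $X$.

  The neighbours of $z$ in $X$ form a clique. If it is thin, it is
  finite, which leaves countably many possibilities. If it is thick,
  it equals $\St(b)\cap X$ for one of the countably many lines $b$
  whose star meets $X$ in a thick clique, and $z\in\St(b)$. The
  relations between $z$ and $X$ are then determined by $b$, the level
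  of $z$, and which of the classes meeting $X$, if any, contains $z$.
\end{proof}

\section{The length of a cycle}\label{S:length}

From now on, $\U$ is a sufficiently saturated and homogeneous model of
$\cps_k$.

\begin{theorem}\label{T:exists}
  The theory $\cps_k$ has a proper cycle of length $k$ of types
  $p_r(x;y)$ in single variables $x$ and $y$. Hence it is not
  equational.
\end{theorem}

\begin{proof}
  By (C1) and (C2), a line of colour $r$ yields one of colour $r+1$,
  so all colours occur. Edges are convex, so by Theorem \ref{T:qe} all
  pairs (plane, point) forming an edge of colour $r$ have the same
  type $p_r$. These $k$ types are distinct. On a line of colour $r$,
  choose distinct points $c_i$ for $i\in\N$, and a plane $a_i$ in the
  class of each $c_i$. The edge $\{a_i,c_j\}$ has colour $r$ for
  $i\neq j$ and colour $r+1$ for $i=j$. Thus $p_r\to p_{r+1}$, and
  Remark \ref{R:noneq} applies.
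\end{proof}

To see that no proper cycle is shorter, we first describe what a
single arrow does to the hull.

\begin{definition}
  A map $h$ from a set of vertices to $\U$ is a \emph{specialisation}
  if it preserves levels and the colours of lines, and maps each edge
  $E$ either to a single vertex or to an edge $h(E)$ such that:
  \begin{itemize}
  \item if $E$ has colour $r$, then $h(E)$ has colour $r$, or possibly
    $r+1$ if $E$ is thin;
  \item if $E$ is a pair of twins, then so is $h(E)$.
  \end{itemize}
\end{definition}

\begin{prop}\label{P:step}
  Suppose that $p\to q$. Given realisations $g$ of $p$ and $g'$ of
  $q$, there is a specialisation $h\colon\hull g\to\U$ with $h(g)=g'$.
\end{prop}

\begin{proof}
  Let the indiscernible sequence $(d_i,e_i)_{i\in\Q}$ witness
  $p\to q$. Up to automorphisms, we may assume that $g=(d_0,e_1)$ and
  $g'=(d_0,e_0)$. For $i<j$, set $H_{i,j}=\hull{d_i,e_j}$. By
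  Proposition \ref{P:hull}(2), there is a unique elementary bijection
  $v\mapsto v_{i,j}$ from $H_{0,1}$ to $H_{i,j}$ sending $(d_0,e_1)$
  to $(d_i,e_j)$. Call $v$ \emph{left} if $v_{i,j}$ depends only on
  $i$, and \emph{right} if it depends only on $j$.

  \begin{claim}
    Every vertex of $H_{0,1}$ is left or right.
  \end{claim}

  \begin{claimproof}
    Let $(s,t)$ be one of $(0,2)$, $(-1,2)$ and $(-1,1)$, and let
    $z\in H_{0,1}\cap H_{s,t}$. If $t=2$, indiscernibility puts all
    $z_{0,j}$ with $0<j<2$ in the finite set $H_{s,t}$. Two of them
    coincide, so $z$ is left, by indiscernibility again.
    Symmetrically, $z$ is right if $s=-1$. In all three cases, $z$ is
    left or right and $z=z_{s,t}$.

    This settles the vertices of $\hull{d_0}\subset H_{0,2}$ and of
    $\hull{e_1}\subset H_{-1,1}$. Any other $v\in H_{0,1}$ lies in a
    separator $S$ of a coordinate $x$ of $d_0$ and a coordinate $y$ of
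    $e_1$. Let $P$ be an induced path from $x$ to $y$ with
    $P\cap S=\{v\}$. The union of its copies $P_{0,2}$, $P_{-1,2}$ and
    $P_{-1,1}$ also connects $x$ to $y$, so one of them, say
    $P_{s,t}$, contains a vertex $z$ of $S$. By the above, $z$ is left
    or right, and $z_{s,t}=z\in P_{s,t}$. The latter means that
    $z\in P$, so $z=v$.
  \end{claimproof}

  Write $v_{i,j}=v_i$ if $v$ is left and $v_{i,j}=v_j$ if $v$ is
  right. (If $v$ is both, then $v_{i,j}$ is constant.) Set $h(v)=v_0$,
  so that $h(g)=g'$. The map $h$ is the identity on the left vertices
  and agrees with $v\mapsto v_{-1,0}$ on the right ones, so it is
  elementary on each of these two sets.

  It remains to consider an edge $\{u,v\}$ where $u$ is not right and
  $v$ is not left. By indiscernibility, the $u_i$ are pairwise
  distinct, and so are the $v_j$. For $i<j$, the pair $(u_i,v_j)$ has
  the type of $(u,v)=(u_0,v_1)$. The cycle $u_0,v_2,u_1,v_3$ has a
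  chord; by symmetry, assume that $u_0$ and $u_1$ are adjacent. Then
  the $u_i$ form a thick clique, which lies in a unique star $\St(b)$.
  Each $v_j$ is adjacent to infinitely many $u_i$, so it lies in
  $\St(b)$ too. As a star contains only one line, neither $u$ nor $v$
  is a line.

  In particular, $h(u)=u_0$ and $h(v)=v_0$ are equal or adjacent. Let
  $r$ be the colour of $b$. If $u$ and $v$ have the same level, then
  $\{u,v\}$ has colour $r$, and so has its image if it is an edge. If
  $u$ and $v$ share a class of $\St(b)$, then so do $u_i$ and $v_j$
  for all $i<j$, and hence all $u_i$ and $v_j$ lie in one class. This
  shows that twins are mapped to twins or to a single vertex. As a
  class contains only one point, it also shows that a thin edge
  $\{u,v\}$ is not exceptional for $b$. Its colour is therefore $r$,
  and that of its image is $r$ or $r+1$.
\end{proof}

\begin{theorem}\label{T:bound}
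  In $\cps_k$, every proper cycle
  $p_0\to p_1\to\dotsb\to p_{n-1}\to p_0$ of types in finitely many
  real variables has length $n\geq k$.
\end{theorem}

\begin{proof}
  For $i\in\Z/n\Z$, choose a realisation $g_i$ of $p_i$, set
  $H_i=\hull{g_i}$, and take a specialisation $h_i\colon H_i\to\U$
  with $h_i(g_i)=g_{i+1}$. We use repeatedly that a number which is
  monotone around the cycle is constant.

  \begin{claim}
    For every $i$, we have $h_i(H_i)=H_{i+1}$.
  \end{claim}

  \begin{claimproof}
    Fix two coordinates, with values $x_i$ and $y_i$ in $g_i$, and let
    $\Sigma^s_i$ be the finite set of separators of $x_i$ and $y_i$ of
    size $s$. It suffices to show, by induction on $s$, that
    \[\Sigma^s_{i+1}=\{h_i(S)\mid S\in\Sigma^s_i\}
      \quad\text{for all }i.\]
    Let $S'\in\Sigma^s_{i+1}$. An induced path from $x_i$ to $y_i$
    lies in $H_i$. Its image is connected and contains $x_{i+1}$ and
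    $y_{i+1}$, so it meets $S'$. Hence $h_i^{-1}(S')$ separates $x_i$
    from $y_i$, and contains a separator $S$. As $S$ is thin and $h_i$
    preserves levels, $h_i$ is injective on $S$. If $|S|<s$, then by
    induction $h_i(S)$ would be a separator of $x_{i+1}$ and $y_{i+1}$
    properly contained in $S'$. So $|S|=s$ and $h_i(S)=S'$.

    This proves the inclusion from left to right, whence
    $|\Sigma^s_{i+1}|\leq|\Sigma^s_i|$ for all $i$. These numbers are
    therefore equal, and the inclusion is an equality.
  \end{claimproof}

  By the Claim, $|H_{i+1}|\leq|H_i|$ for all $i$, so every
  $h_i\colon H_i\to H_{i+1}$ is a bijection. Consequently neither the
  number of edges nor the number of pairs of twins can drop from $H_i$
  to $H_{i+1}$, and both are constant. Thus $h_i$ is an isomorphism,
  except that it may add $1$ to the colours of some thin edges. The
  composition $h_{n-1}\circ\dotsb\circ h_0$ fixes $g_0$ and preserves
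  levels and induced paths, so it is the identity of $H_0$, by
  Proposition \ref{P:hull}(2).

  Since $p_0\neq p_1$, Theorem \ref{T:qe} shows that $h_0$ changes the
  colour of some thin edge. Follow this edge around the cycle. Its
  colour goes up by $1$ at $m$ of the steps, where $1\leq m\leq n$,
  and is unchanged at the others. The edge returns to itself, so $k$
  divides $m$. Hence $n\geq k$.
\end{proof}

\begin{remark}
  The restriction to real variables in Theorem \ref{T:bound} is
  necessary. It is shown in \cite[Section 2]{MPZ21} that a totally
  transcendental theory with a proper cycle has one of length $2$ once
  imaginary variables are allowed.
\end{remark}

\end{document}
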